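\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
\def\fB{\mathfrak B}
\def\fC{\mathfrak C}
\def\fD{\mathfrak D}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\main}{main}
\DeclareMathOperator{\verge}{verge}
\DeclareMathOperator{\Limb}{Limb}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On main separated orbits for $p$-Sylow subgroups\\
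of finite classical groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a $p$-Sylow subgroup of a finite classical group of type $\fB_n$, $\fC_n$ or $\fD_n$ in odd characteristic $p$. Guo, Jedlitschky and Dipper showed that each irreducible $\C U$-module occurs in a main separated orbit module, and that two such orbit modules with a common constituent are isomorphic, provided in type $\fC_n$ that no main condition lies on the anti-diagonal. We give a short, self-contained proof of both results. It needs neither a classification of the orbits nor the structure or order of their stabilizers. We also show that the proviso in type $\fC_n$ cannot be dropped.
\end{abstract}

\section{Introduction}

No usable list of the irreducible characters of the finite unitriangular groups is known. The supercharacters of Andr\'e \cite{andre} and Yan \cite{yan}, generalized to algebra groups by Diaconis and Isaacs \cite{DI}, serve as a substitute. They are afforded by the orbit modules of a monomial action, and any two of them are equal or orthogonal. For the $p$-Sylow subgroups $U$ of the orthogonal and symplectic groups, supercharacters were constructed by Andr\'e and Neto \cite{AN1,AN2}. Their theory was extended by Andrews \cite{andrews} and refined by Panov \cite{panov}.

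A different family of characters of $U$ originates in Jedlitschky's thesis \cite{J} on type $\fD_n$. Guo, Jedlitschky and Dipper decomposed $\C U$ into monomial orbit modules in \cite{GJD1}, and proved in \cite{GJD2} that the so called main separated ones already contain all irreducible modules. The main theorem of \cite{GJD2} implies that these modules afford equal or orthogonal characters, as long as they have no main condition on the anti-diagonal. The proof given there is the only one we know for all three types. It relies on the classification of the staircase orbits by cores and on the order of their stabilizers, both from \cite{GJD1}. It then determines the stabilizer of a core by Gaussian elimination and evaluates characters on explicit generators. That all irreducible modules occur is shown by a separate Fourier computation.

Here both results are derived from one proposition. We run through the matrix positions in a fixed order, and ask at each position whether the stabilizer contains an element whose last non-zero entry is there. On an arm or a leg of a main condition there is no such element. At any other position off the anti-diagonal, a single Eichler transformation provides one. The first fact shows that all irreducible modules occur. The second gives the main theorem, by inspection of the first position at which two matrices differ. Cores play no role, so the hypothesis in \cite{GJD2} that one of the two characters is a core disappears as well. Beyond linear algebra and characters of abelian groups, we use only Frobenius reciprocity and Mackey's formula.

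The ingredients have precedents. Applying Mackey's formula and comparing two matrices from the top row downwards is the strategy of \cite{GJD2}, and the row operations of Section \ref{secleft} are taken from there. Our reduced characters are analogues of the templates used for pattern groups, see \cite{GD}. Treating one root at a time along a central series is familiar from the minimal representatives of Goodwin, Mosch and R\"ohrle \cite{GMR}. Eichler (or Siegel) transformations are classical, see \cite[Chapter 11]{taylor}.

Section \ref{setup} fixes notation. In Section \ref{secleft} we clear the entries below main conditions. Section \ref{secstab} contains the proposition on stabilizers. In the last section we prove the two theorems and give a counterexample in type $\fC_2$ for the anti-diagonal case left open in \cite{GJD2}.

\section{Set up}\label{setup}

The objects defined in this section are those of \cite{GJD1,GJD2}. Throughout, $q$ is a power of the odd prime $p$, and $\theta$ is a non-trivial complex character of $(\F_q,+)$.

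\begin{Notation}\quad
\begin{enumerate}
\item[1)] Put $N=2n+1$ in type $\fB_n$ and $N=2n$ in types $\fC_n,\fD_n$, and write $\bar i=N+1-i$. Let $e_1,\dots,e_N$ be the standard basis of the column space $E=\F_q^N$, and let $E_k$ be the span of $e_1,\dots,e_k$. A vector in $E_k\setminus E_{k-1}$ is said to {\bf end in} $k$. Matrix units are written $e_{ij}$.

\item[2)] Define $\form xy=\sum_k\varepsilon_kx_ky_{\bar k}$ on $E$, where $\varepsilon_k=-1$ if the type is $\fC_n$ and $k>n$, and $\varepsilon_k=1$ otherwise. This form is non-degenerate. It is alternating in type $\fC_n$ and symmetric otherwise, and
\[
E_{k-1}^\perp=E_{\bar k},\qquad E_k^\perp=E_{\bar k-1}.
\]
Let $\widetilde U$ be the group of upper unitriangular $N\times N$-matrices over $\F_q$, and let $U\le\widetilde U$ be the subgroup preserving the form.

\item[3)] Let $P^\circ=\{(i,j)\mid i<j<\bar i\}$. Put $P=P^\circ$ in types $\fB_n,\fD_n$, and $P=\{(i,j)\mid i<j\le\bar i\}$ in type $\fC_n$. All these positions lie in rows $i\le n$. Let $V$ be the space of $N\times N$-matrices with support in $P$, and let $\pi$ be the projection onto $V$ which deletes all other entries. Put $\kappa(A,B)=\sum_{i,j}A_{ij}B_{ij}$ for arbitrary $N\times N$-matrices.

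\item[4)] For $A\in V$ we regard row $h$ as the vector $a_h=\sum_lA_{hl}e_l\in E$. Similarly $b_h$ is row $h$ of $B$. Thus row $h$ of $Au^t$ is $ua_h$.\hfill$\square$
\end{enumerate}
\end{Notation}

For $A\in V$ let $[A]$ be the character $X\mapsto\theta(-\kappa(A,X))$ of $(V,+)$, and let $\hat V=\{[A]\mid A\in V\}$. Through the surjection $\pi:\widetilde U\to V$, the $[A]$ become linearly independent functions on $\widetilde U$. The group $\widetilde U$ acts on functions by $(\phi u)(g)=\phi(gu^{-1})$. The non-zero entries of $Au^{-t}$ above the diagonal lie in $P$, so
\[
\kappa(A,gu^{-1})=\kappa(Au^{-t},g)=\kappa(A,u^{-1})+\kappa(\pi(Au^{-t}),g)\qquad(g,u\in\widetilde U).
\]
Hence $\C\hat V$ is a monomial module, with
\[
[A]u=\theta(-\kappa(A,u^{-1}))\,[A].u,\qquad\text{where}\quad [A].u=[\pi(Au^{-t})].
\]
Let $\cO_A=\{[A].u\mid u\in U\}$. Its span $\C\cO_A$ is the {\bf orbit module} of $[A]$. The stabilizer $S_A=\Stab_U[A]$ for the dot action acts on $\C[A]$ by a linear character $\Psi_A$, and $\C\cO_A\cong\Ind_{S_A}^U\Psi_A$. The matrix $\pi(Au^t)$ has as row $h$ the vector $ua_h$ with its first $h$ coordinates deleted. Applying the formula above to $u^{-1}$ therefore gives
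\begin{equation}\label{stab}
\begin{aligned}
S_A&=\{u\in U\mid (u-1)a_h\in E_h\text{ for all }h\},\\
\Psi_A(u)&=\theta(\kappa(A,u))=\theta\Big(\sum\nolimits_h\big((u-1)a_h\big)_h\Big)\qquad(u\in S_A).
\end{aligned}
\end{equation}
By Frobenius reciprocity and Mackey's formula, $\dim\Hom_{\C U}(\C\cO_A,\C\cO_C)$ is the number of $S_A$-orbits on the set
\begin{equation}\label{mackey}
\{[B]\in\cO_C\mid \Psi_A=\Psi_B\text{ on }S_A\cap S_B\}.
\end{equation}

\begin{Defn}
Let $A\in V$.
\begin{enumerate}
\item[1)] If $a_h$ ends in $k$, then $(h,k)$ is a {\bf main condition} of $A$. These positions form the set $\main(A)$. The {\bf verge} of $A$ is $\verge(A)=\sum_{(h,k)\in\main(A)}A_{hk}e_{hk}$.
\item[2)] The {\bf leg} of $(h,k)\in P$ is $\{(i,k)\in P\mid i>h\}$, and its {\bf arm} is the part of $P^\circ$ in row $\bar k$. The union of the legs and arms of all main conditions is $\Limb(A)$.
\item[3)] $[A]$ is {\bf staircase} if its main conditions lie in distinct columns. It is {\bf main separated} if $\main(A)\cap\Limb(A)=\emptyset$.\hfill$\square$
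\end{enumerate}
\end{Defn}

In \cite{GJD2} the anti-diagonal positions of the legs are listed separately; the set $\Limb(A)$ is the same. A main separated character is staircase, since no main condition lies on the leg of another. Unitriangular matrices preserve the last non-zero coordinate of a vector, so the verge is constant on $\cO_A$. Being main separated and having support in $P^\circ$ depend only on the verge, and hence are properties of the orbit.

\section{Left $U$-action and reduced characters}\label{secleft}

Left multiplication by $\widetilde U$ preserves $V$. The induced left action on $\hat V$ is $g.[A]=[\pi(g^{-t}A)]$. For staircase $[A]$ put
\[
I(A)=\{(h,i)\mid h<i\text{ and there are }(h,k),(i,l)\in\main(A)\text{ with }k<l\},
\]
and let $U_{I(A)}\le U$ be generated by the root elements $x_{hi}(c)=1+ce_{hi}-ce_{\bar i\,\bar h}$ with $(h,i)\in I(A)$ and $c\in\F_q$. Row $\bar i$ of $A$ is zero, since $i\le n$. So $x_{hi}(c)$ acts on $[A]$ by subtracting $c$ times row $h$ from row $i$ and applying $\pi$.

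\begin{Lemma}\label{left}
Let $[A]$ be staircase, $g\in U_{I(A)}$ and $[B]=g.[A]$. Then $\verge(B)=\verge(A)$, $S_B=S_A$ and $\Psi_B=\Psi_A$.
\end{Lemma}
\begin{proof}
As $I(A)$ depends only on the verge, it is enough to treat a generator $g=x_{hi}(c)$. Only row $i$ changes, and $b_i\in a_i-ca_h+E_i$. Since $a_h$ ends before $a_i$ does, the verge is unchanged. If $u$ lies in $S_A$ or in $S_B$, then $(u-1)a_h\in E_h\subseteq E_{i-1}$. Also $(u-1)E_i\subseteq E_{i-1}$. Hence $(u-1)b_i\equiv(u-1)a_i$ modulo $E_{i-1}$, and \eqref{stab} gives the claim.
\end{proof}

\begin{Defn}
We call $[A]$ {\bf reduced} if $A$ vanishes on $\Limb(A)$. A reduced character is main separated.\hfill$\square$
\end{Defn}

\begin{Lemma}\label{reduce}
Let $[A]$ be main separated with $\supp(A)\subseteq P^\circ$. Then $g.[A]$ is reduced for some $g\in U_{I(A)}$.
\end{Lemma}
\begin{proof}
Go through the main conditions $(h,k)$ in order of decreasing $k$. If $A_{ik}\ne0$ with $i>h$, then $a_i$ ends in some $l>k$, because $[A]$ is staircase. So $(h,i)\in I(A)$, and $x_{hi}(A_{ik}/A_{hk})$ clears position $(i,k)$. It changes only entries of row $i$ in columns $\le k$, so positions cleared earlier stay zero. In this way all legs are cleared, and the verge is preserved. The arms are zero as well: an arm with a non-zero entry would contain the main condition of its row, since all main conditions lie in $P^\circ$.
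\end{proof}

\section{Stabilizers}\label{secstab}

\begin{Notation}
List the positions of $P$ as $\rho_1,\dots,\rho_d$, taking the rows from top to bottom and each row from right to left. For $0\le s\le d$ put
\[
H_s=\{u\in U\mid u_{\rho_r}=0\text{ for all }r>s\}.
\]
In particular $H_d=U$.\hfill$\square$
\end{Notation}

\begin{Lemma}\label{chain}
We have $H_0=\{1\}$, and for $1\le s\le d$ the following hold.
\begin{enumerate}
\item[i)] If $u\in H_s$ and $(h,l)=\rho_r$ with $r\ge s$, then $(u-1)e_l\in E_h$.
\item[ii)] $H_s$ is a group, and $u\mapsto u_{\rho_s}$ is a homomorphism $H_s\to(\F_q,+)$ with kernel $H_{s-1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $u\in U$ and suppose that $(u-1)e_l$ ends in $k$. Then $k<l$ and
\[
0=\form{ue_{\bar k}}{ue_l}=\sum_{m=k}^l\varepsilon_{\bar m}u_{\bar m\bar k}u_{ml}
=\varepsilon_{\bar k}u_{kl}+\varepsilon_{\bar l}\,u_{\bar l\,\bar k}.
\]
So $u$ is non-zero at both $(k,l)$ and $(\bar l,\bar k)$. Moreover $l=\bar k$ is possible only in type $\fC_n$, as $p$ is odd. Hence one of these two positions lies in $P$. This shows $H_0=\{1\}$.

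If i) fails, then $(u-1)e_l$ ends in some $k>h$. The position of $P$ just found then comes after $(h,l)$. This is clear for $(k,l)$. For $(\bar l,\bar k)$ note that either $\bar l>h$, or $\bar l=h$ and $\bar k<l$. This contradicts $u\in H_s$.

Finally let $\rho_s=(i,j)$ and $u,u'\in H_s$. Then $u_{il}=0$ for $i<l<j$, so $(uu')_{ij}=u_{ij}+u'_{ij}$. Now ii) follows by downward induction on $s$.
\end{proof}

\begin{Lemma}\label{agree}
Let $1\le s\le d$, and let $A,B\in V$ agree at $\rho_1,\dots,\rho_{s-1}$.
\begin{enumerate}
\item[i)] $\Limb(A)$ and $\Limb(B)$ contain the same positions among $\rho_1,\dots,\rho_s$.
\item[ii)] $S_A\cap H_s=S_B\cap H_s$, and for $u$ in this group
\[
\Psi_B(u)=\Psi_A(u)\,\theta\big((B_{\rho_s}-A_{\rho_s})u_{\rho_s}\big).
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
A main condition is the first non-zero position of its row in our list. So $A$ and $B$ have the same main conditions among $\rho_1,\dots,\rho_{s-1}$. The leg of a position $(h,k)\in P$ comes after $(h,k)$. So does its arm, which lies in a lower row if $k<\bar h$, and to the left of $(h,k)$ if $k=\bar h$. This gives i).

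Each $b_h-a_h$ is a linear combination of vectors $e_l$ with $(h,l)=\rho_r$, $r\ge s$. For $u\in H_s$ we thus have $(u-1)(b_h-a_h)\in E_h$ by \ref{chain} i). Also $\kappa(B-A,u)=(B_{\rho_s}-A_{\rho_s})u_{\rho_s}$. So ii) follows from \eqref{stab}.
\end{proof}

The next proposition is all we need to know about stabilizers.

\begin{Prop}\label{key}
Let $[A]$ be staircase and $\rho_s=(i,j)$.
\begin{enumerate}
\item[i)] If $(i,j)\in\Limb(A)$, then $u_{ij}=0$ for all $u\in S_A\cap H_s$.
\item[ii)] If $(i,j)\in P^\circ\setminus\Limb(A)$, then for each $t\in\F_q$ there is $u\in S_A\cap H_s$ with $u_{ij}=t$.
\end{enumerate}
\end{Prop}
\begin{proof}
i) Let $u\in S_A\cap H_s$. Suppose first that $(i,j)$ is on the leg of the main condition $(h,j)$. Then $h<i$, so the $i$-th coordinate of $(u-1)a_h\in E_h$ is zero. This coordinate is $\sum_{i<l\le j}u_{il}A_{hl}=u_{ij}A_{hj}$, whence $u_{ij}=0$.

Suppose next that $(i,j)$ is on the arm of the main condition $(h,\bar i)$. Then $h\le i$ and $j<\bar i$. So $(u-1)a_h\in E_i$ is orthogonal to $ue_j\in E_{\bar i-1}$, and therefore $\form{a_h}{ue_j}=\form{ua_h}{ue_j}=\form{a_h}{e_j}$. By \ref{chain} i) we have $(u-1)e_j\in u_{ij}e_i+E_{i-1}$. Since $a_h\in E_{\bar i}=E_{i-1}^\perp$, we get
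\[
0=\form{a_h}{(u-1)e_j}=\pm u_{ij}A_{h\bar i},
\]
and again $u_{ij}=0$.

\smallskip
ii) Let $W$ be the span of $a_1,\dots,a_{i-1}$. The non-zero ones among these rows end in distinct places, so every non-zero vector of $W$ ends in one of those places. As $(i,j)\notin\Limb(A)$, none of these rows ends in $j$, and no row of $A$ at all ends in $\bar i$. Hence $e_j\notin W+E_{j-1}$ and $e_{\bar i}\notin W+E_{\bar i-1}$, and we can choose
\[
v\in(W+E_{j-1})^\perp\ \text{ with }\ \form v{e_j}=t,\qquad
z\in(W+E_{\bar i-1})^\perp\ \text{ with }\ \form z{e_{\bar i}}=1.
\]
Then $z\in e_i+E_{i-1}$ and $v\in E_{\bar j}$. Both vectors lie in $E_{\bar i-1}=E_i^\perp$, so $\form zz=\form vz=0$. Consider the Eichler transformation
\[
uy=y+\form vy z-\form yz v-\tfrac12\form vv\form yz z\qquad(y\in E).
\]
Expanding, we find
\[
\form{ux}{uy}-\form xy=\form vx\form zy-\form xv\form yz
+\tfrac12\form vv\form xz\big(\form yz-\form zy\big).
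\]
This vanishes for symmetric and for alternating forms, so $u$ is an isometry. Moreover $(u-1)E\subseteq E_{\bar i-1}$, and
\begin{equation}\label{eichler}
(u-1)y=\form vy z\in E_i\qquad\text{for }y\in E_{\bar i-1}.
\end{equation}
The vector \eqref{eichler} is $0$ for $y\in E_{j-1}$ and is $tz$ for $y=e_j$. Since $i<j$, it follows that $u$ is unitriangular, with $u_{ij}=t$. The positions after $\rho_s$ all lie in columns $l<\bar i$, and either below row $i$ or to the left of column $j$. So \eqref{eichler} also shows that $u\in H_s$.

It remains to check that $u\in S_A$. For $h<i$ we have $ua_h=a_h$, because $v,z\in W^\perp$. For $h\ge i$ the row $a_h$ lies in $E_{\bar i}$ and does not end in $\bar i$. Hence $(u-1)a_h\in E_i\subseteq E_h$ by \eqref{eichler}.
\end{proof}

\section{The Main Theorem}

Part i) of Proposition \ref{key} yields the theorem of \cite[Section 3]{GJD2}, in all three types.

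\begin{Theorem}\label{exist}
Each irreducible $\C U$-module $M$ occurs in $\C\cO_A$ for some reduced, and hence main separated, character $[A]$.
\end{Theorem}
\begin{proof}
We show for $s=0,\dots,d$ that there are a reduced $[A]$ with $\supp(A)\subseteq\{\rho_1,\dots,\rho_s\}$ and a vector $0\ne m\in M$ such that
\[
mu=\Psi_A(u)m\qquad\text{for all }u\in S_A\cap H_s.
\]
For $s=d$ this is the theorem, by Frobenius reciprocity. For $s=0$ take $A=0$ and any $m\neq0$. Suppose that $A$ and $m$ have been found for $s-1$, and put $H=S_A\cap H_s$ and $K=S_A\cap H_{s-1}$.

If $\rho_s\in\Limb(A)$, then $H=K$ by \ref{key} i), and we keep $A$ and $m$.

Otherwise twist the action of $H$ on $M$ by $\Psi_A^{-1}$. The $K$-fixed vectors for the twisted action form a non-zero module for $H/K$. By \ref{chain} ii), the map $u\mapsto u_{\rho_s}$ embeds $H/K$ in $(\F_q,+)$, so this module contains a common eigenvector $m'$. Every character of a subgroup of $(\F_q,+)$ has the form $t\mapsto\theta(ct)$ with $c\in\F_q$. Hence, for some $c$,
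\[
m'u=\Psi_A(u)\,\theta(cu_{\rho_s})\,m'\qquad\text{for all }u\in H.
\]
Let $B$ arise from $A$ by inserting $c$ at position $\rho_s$. Then $[B]$ is reduced by \ref{agree} i), and by \ref{agree} ii) the pair $B,m'$ has the required property for $s$.
\end{proof}

Part ii) of Proposition \ref{key} yields the main theorem of \cite[Section 6]{GJD2}, without the assumption made there that $[A]$ is a core. The condition on the supports is automatic in types $\fB_n$ and $\fD_n$.

\begin{Theorem}\label{mainthm}
Let $[A],[B]\in\hat V$ be main separated, with supports in $P^\circ$. If $\Psi_A=\Psi_B$ on $S_A\cap S_B$, then $g.[B]=[A]$ for some $g\in U_{I(A)}$.
\end{Theorem}
\begin{proof}
Assume first that $[A]$ and $[B]$ are reduced. We claim that $A=B$. If not, let $\rho_s\in P^\circ$ be the first position at which they differ. By \ref{agree} i) it lies in both of $\Limb(A)$, $\Limb(B)$ or in neither. It cannot lie in both, since then $A_{\rho_s}=0=B_{\rho_s}$. So by \ref{key} ii), every $t\in\F_q$ equals $u_{\rho_s}$ for some $u\in S_A\cap H_s$. By \ref{agree} ii) this $u$ lies in $S_B$, and
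\[
\theta\big((B_{\rho_s}-A_{\rho_s})t\big)=\Psi_B(u)\Psi_A(u)^{-1}=1.
\]
This is impossible for all $t$, as $\theta$ is non-trivial. The claim follows.

In general, \ref{reduce} provides $g_1\in U_{I(A)}$ and $g_2\in U_{I(B)}$ such that $g_1.[A]$ and $g_2.[B]$ are reduced. By \ref{left} these two characters still satisfy the hypotheses, so they are equal. Then $\verge(A)=\verge(B)$, hence $I(A)=I(B)$, and we take $g=g_1^{-1}g_2$.
\end{proof}

\begin{Cor}\label{hom}
Let $[A],[C]\in\hat V$ be main separated, with supports in $P^\circ$. Then
\[
\dim\Hom_{\C U}(\C\cO_A,\C\cO_C)=\big|\,U_{I(A)}.[A]\cap\cO_C\,\big|.
\]
If this number is not zero, then $\verge(A)=\verge(C)$, $U_{I(A)}=U_{I(C)}$ and $\C\cO_A\cong\C\cO_C$. In particular the two orbit modules afford equal or orthogonal characters.
\end{Cor}
\begin{proof}
By \ref{mainthm} and \ref{left}, the set \eqref{mackey} equals $U_{I(A)}.[A]\cap\cO_C$. Each $[B]$ in it has the same verge as $[A]$, and satisfies $S_B=S_A$ and $\Psi_B=\Psi_A$. So $\{[B]\}$ is an $S_A$-orbit, and $\C\cO_C=\C\cO_B\cong\Ind_{S_A}^U\Psi_A\cong\C\cO_A$.
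\end{proof}

Combining this with \ref{exist}, we obtain:

\begin{Cor}
In types $\fB_n$ and $\fD_n$, each irreducible $\C U$-module occurs in a main separated orbit module, and this orbit module is unique up to isomorphism.\hfill$\square$
\end{Cor}

\begin{Remark}
For staircase $[A]$, the set $\cV(A)$ of all $[B]$ with $\verge(B)=\verge(A)$ is a single right $\widetilde U$-orbit. Indeed, let $T_A$ be the invertible upper triangular matrix whose column $k$ is $a_h$ if $(h,k)\in\main(A)$, and is $e_k$ if column $k$ has no main condition. For $[B]\in\cV(A)$, the matrix $T_BT_A^{-1}$ lies in $\widetilde U$ and maps each $a_h$ to $b_h$.

So the two characters in \ref{mainthm} generate the same $\widetilde U$-orbit module. The equation $g.[B]=[A]$ also remains true if they are regarded as characters of the space of all strictly upper triangular matrices, because the row operations of Section \ref{secleft} create no entries above the diagonal outside $P$.

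In types $\fB_n$ and $\fD_n$, the modules $\C\cV(A)$ with $[A]$ main separated afford the Andr\'e--Neto supercharacters of $U$, see \cite[Section 7]{GJD1}. Splitting $\cV(A)$ into $U$-orbits, we recover from \ref{hom} their decomposition into equal or orthogonal characters, as found in \cite{GJD2}.\hfill$\square$
\end{Remark}

\begin{Remark}
The condition on the supports cannot be omitted from \ref{mainthm} or \ref{hom}. In type $\fC_2$, for any odd $q$, let
\[
A=e_{14},\qquad C=e_{14}+e_{23},\qquad B=e_{13}+e_{14}+e_{23}.
\]
All three have $\Limb=\{(1,2),(1,3)\}$ and are main separated, and $[B]=[C].x_{12}(1)\in\cO_C$.

Let $u\in S_A\cap S_B$. By \eqref{stab}, both $(u-1)e_4$ and $(u-1)e_3$ lie in $E_1$. So $u_{23}=0$ and $u_{13}=\form{ue_3}{ue_4}=0$, which gives $\Psi_A(u)=\theta(u_{14})=\Psi_B(u)$. Yet $A$ and $B$ have different verges, so the conclusion of \ref{mainthm} fails.

By \eqref{mackey}, the modules $\C\cO_A$ and $\C\cO_C$ have a common constituent. To see that they are not isomorphic, take $x=1+te_{23}\in U$ with $\theta(t)\ne1$. It lies in $S_A\cap S_C$, and $\Psi_D(x)=\theta(tD_{23})$ whenever $x\in S_D$. Since the verge is constant on orbits, $D_{23}=0$ for $[D]\in\cO_A$ and $D_{23}=1$ for $[D]\in\cO_C$. So the trace of $x$ is a positive integer on $\C\cO_A$, and a positive multiple of $\theta(t)$ on $\C\cO_C$. The characters of these two main separated orbit modules are therefore neither equal nor orthogonal.\hfill$\square$
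\end{Remark}

\end{document}
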